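\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\Mod}{{\rm Mod}\mbox{-}}
\newcommand{\fmod}{{\rm mod}\mbox{-}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\End}{{\rm End}}
\newcommand{\el}{{\rm el}}
\newcommand{\ev}{{\rm ev}}
\newcommand{\pp}{{\rm pp}}
\renewcommand{\phi}{\varphi}

\title{Interpretation functors, bimodules and representation type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Gregory and Prest that tameness and domesticity pass from $R$ to $S$ along any interpretation functor $I:\Mod R\to\Mod S$ whose image generates $\Mod S$ as a definable subcategory. Here $R$ and $S$ are finite-dimensional algebras over an algebraically closed field.

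We construct a finite-dimensional bimodule $P$ such that each $S$-module $M$ embeds purely in $I(M\otimes_SP)$. A single count of generic modules then settles the tame case, the domestic case and also the case of polynomial growth.

We also shorten the proofs of their theorems on lattices of pp formulas and on controlled representation embeddings.
\end{abstract}

\section{Introduction}

Let $R$ and $S$ be finite-dimensional algebras over a field $k$. We write $\Mod R$ for the category of right $R$-modules and $\fmod R$ for its subcategory of finitely presented modules. A $k$-linear functor $I:\Mod R\to\Mod S$ is an {\bf interpretation functor} if it commutes with direct products and direct limits. (These are also the functors defined by pp formulas \cite[25.3]{PreMAMS}, but we shall not need that description.) A class of modules is {\bf definable} if it is closed under direct products, direct limits and pure submodules, and $\langle I\rangle$ denotes the smallest definable subcategory of $\Mod S$ containing the image of $I$.

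Our main purpose is to simplify the proof of the following result, in which algebras of finite representation type count as tame and as domestic.

\begin{theorem}[Gregory and Prest {\cite[\S\S5, 6]{GP}}]\label{main}
Suppose that $k$ is algebraically closed and that $I:\Mod R\to\Mod S$ is an interpretation functor with $\langle I\rangle=\Mod S$. If $R$ is tame then $S$ is tame. If $R$ is domestic then $S$ is domestic.
\end{theorem}

For the tame case, Gregory and Prest use almost split maps to isolate each finite-dimensional indecomposable $S$-module by a pp-pair. They pull the pair back along $I$, estimate the size of the resulting formula, and apply Krause's results on endofinite tameness \cite[10.8, 10.13]{Kra}. The domestic case takes a second argument, which uses compactness in the Ziegler spectrum, the spectrum of a Dedekind domain and the bimodules parametrising the modules over a tame algebra.

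We replace these steps by one elementary construction, given in Section \ref{secbimod}. It produces a finite-dimensional bimodule $P$ such that every $M\in\langle I\rangle$ is a pure submodule of $I(M\otimes_SP)$. Since $M\otimes_SP$ is functorial in $M$, its endolength is bounded in terms of that of $M$, so we can work with generic modules directly. Both halves of Theorem \ref{main} follow together in Section \ref{sectame}. Apart from basic facts on purity, we quote only the decomposition theory of modules of finite endolength and Crawley-Boevey's description of representation type by generic modules. His theory also underlies the original proof.

The count in Section \ref{sectame} is the one used by Peacock \cite[Theorems 6, 7]{Pea}, who extended a result of Linckelmann \cite{Lin} on separable equivalence. There the required bimodules are part of the hypothesis. The contribution here is that an arbitrary interpretation functor supplies a substitute for them. The device of passing from a large product to a finite-dimensional submodule is familiar from the theory of coherent functors (see \cite[\S2.1]{CBinf}); we apply it to a bimodule and a central element.

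The other two principal theorems of \cite{GP} also come down to properties of a natural map from a module to its image under two functors, and we treat them first. Section \ref{seclat} proves the lattice embedding theorem for Krull-Schmidt rings and Section \ref{seccontr} inverts controlled embeddings. In those two sections the constructions are due to Gregory and Prest and only the verifications are shorter. The proof of Theorem \ref{main} is independent of both.

Throughout, $k$ acts centrally on bimodules, and it is assumed algebraically closed only where this is stated. We use freely that split embeddings are pure, that composites, direct products and direct limits of pure embeddings are pure, and that $f$ is a pure embedding whenever some composite $gf$ is (see \cite[\S2.1]{PSL}).

\section{Embeddings of pp-lattices}\label{seclat}

In this section only, $R$ and $S$ are arbitrary rings. Let $\pp^n_R$ be the lattice of pp formulas in $n$ free variables, taken up to equivalence. Sums and meets are computed on solution sets, and formulas which agree on finitely presented modules are equivalent. A {\bf free realisation} of $\phi$ is a finitely presented module $C$ with a tuple $\overline c$ such that
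\[\phi(M)=\{f(\overline c): f\in\Hom(C,M)\}\quad\text{for every module }M.\]
Each formula has a free realisation, and each tuple in a finitely presented module freely realises a formula \cite[\S1.2.2]{PSL}.

Fix a bimodule $_SB_R$ with $B_R$ finitely presented and generated by $\overline t=(t_1,\dots,t_n)$. Put $F=-\otimes_SB$ and $G=\Hom_R(B,-)$. If $(C,c)$ freely realises $\phi\in\pp^1_S$, let $\beta\phi\in\pp^n_R$ be the formula freely realised by $(FC,c\otimes\overline t)$; this is the map of \cite[\S2]{GP}.

We call $F$ a {\bf representation embedding} if it is exact and, on finitely presented modules, preserves indecomposability and reflects isomorphism. A ring is {\bf Krull-Schmidt} if its finitely presented modules are finite direct sums of modules with local endomorphism rings. For finite-dimensional algebras the next lemma is essentially Nagase's \cite[Proposition 2.3]{Nag}.

\begin{lemma}\label{unit}
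Let $R,S$ be Krull-Schmidt and let $F$ be a representation embedding. For every indecomposable $M\in\fmod S$, the unit $\eta:M\to GFM$ is a pure embedding.
\end{lemma}

\begin{proof}
First, $F$ kills no non-zero module. This holds for finitely presented modules, since $F$ preserves indecomposability, and by exactness it is enough to extend it to cyclic modules $S/A$. If $F(S/A)=B/AB$ is zero then, $B_R$ being finitely generated, $B=A_0B$ for some finitely generated right ideal $A_0\subseteq A$. So $S/A_0=0$ and $A=S$. It follows that a morphism $f$ is invertible whenever $Ff$ is.

Write $GFM$ as a direct limit of finitely presented modules. Then $\eta$ is a direct limit of morphisms $f:M\to X$, with $X\in\fmod S$, through which it factors, and it suffices to show that each such $f$ splits. By adjunction $F\eta$ is a split embedding, hence so is $Ff$. Decompose $X=\bigoplus_jX_j$ into indecomposables and write $f=(f_j)_j$. As $\End(FM)$ is local, some $Ff_j$ is a split embedding. It is invertible because $FX_j$ is indecomposable. So $f_j$ is invertible and $f$ splits.
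\end{proof}

\begin{theorem}[{\cite[\S2]{GP}}]\label{latt}
The map $\beta:\pp^1_S\to\pp^n_R$ is a well-defined lattice homomorphism. It is injective if $R,S$ are Krull-Schmidt and $F$ is a representation embedding.
\end{theorem}

\begin{proof}
For an $R$-module $L$, identify $GL$ with a subgroup of $L^n$ by $g\mapsto g(\overline t)$. Adjunction gives
\[(\beta\phi)(L)=\{h(c\otimes\overline t): h\in\Hom_R(FC,L)\}=\{f(c): f\in\Hom_S(C,GL)\}=\phi(GL).\]
So $\beta$ is well defined and preserves sums and meets. Under the extra hypotheses, suppose that $\beta\phi=\beta\psi$. Then $\phi$ and $\psi$ agree on every $GL$. By \ref{unit} they agree on every indecomposable in $\fmod S$, hence on all of $\fmod S$.
\end{proof}

The identity $(\beta\phi)(L)=\phi(GL)$ appears, in the language of functor categories, at the end of \cite[\S3]{GP}, where injectivity is deduced for finite-dimensional algebras; compare also \cite[\S2]{Gre}. The consequences for Krull-Gabriel dimension, width and superdecomposable pure-injectives are drawn in \cite[\S2]{GP}. Pastuszak \cite{Pas} reaches the last of these by another route.

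\section{Controlled embeddings}\label{seccontr}

From now on $R$ and $S$ are again finite-dimensional. Let $F=-\otimes_SB$ with $_SB_R$ finite-dimensional, and let ${\cal C}\subseteq\fmod R$ be closed under finite direct sums and summands. Write $[{\cal C}](X,Y)$ for the space of morphisms $X\to Y$ factoring through a module in ${\cal C}$. Following Han \cite{Han}, we say that $F$ is {\bf controlled} by ${\cal C}$ if it is faithful and exact and if, for all $M',M\in\fmod S$,
\begin{equation}\label{control}
\Hom_R(FM',FM)=F\Hom_S(M',M)\oplus[{\cal C}](FM',FM),
\end{equation}
with the second summand in the radical. It is {\bf finitely controlled} if we can take ${\cal C}={\rm add}(C)$ for one module $C$.

A ${\cal C}$-{\bf preenvelope} of $B_R$ is a morphism $\Delta:B\to C_0$, with $C_0\in{\cal C}$, through which every morphism from $B$ to a module in ${\cal C}$ factors. If ${\cal C}={\rm add}(C)$ there is always one: take the map $B\to C^r$ whose components form a basis of $\Hom_R(B,C)$.

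\begin{theorem}[{\cite[\S4]{GP}}]\label{contr}
Suppose that $F$ is controlled by ${\cal C}$ and that $B_R$ has a ${\cal C}$-preenvelope, as happens when $F$ is finitely controlled. Then
\[I=\Hom_R(B,-)/[{\cal C}](B,-):\Mod R\to\Mod S\]
is an interpretation functor, and $IFM\cong M$ naturally for all $M\in\Mod S$.
\end{theorem}

\begin{proof}
Since $S$ acts on $\Hom_R(B,-)$ by precomposition, $[{\cal C}](B,-)$ is a subfunctor with values in $\Mod S$. As a functor to vector spaces, $I$ is the cokernel of $(\Delta,-):\Hom_R(C_0,-)\to\Hom_R(B,-)$. Both of these functors commute with direct products and direct limits, which are exact, so $I$ does too.

Consider the natural $S$-linear map $M\to\Hom_R(B,FM)\to IFM$, whose first factor is the unit. For finite-dimensional $M$ it is bijective, by (\ref{control}) with $M'=S$ and faithfulness of $F$. Both ends commute with direct limits, so it is bijective for every $M$.
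\end{proof}

This is the functor of \cite{GP}, used without the preliminary Morita reduction to restriction of scalars. The undecidability results of \cite[\S4]{GP} are deduced there from this theorem.

\section{Interpretation functors and bimodules}\label{secbimod}

Let $I:\Mod R\to\Mod S$ be any interpretation functor. If $Y$ is an $(S,R)$-bimodule, left multiplication by $s\in S$ is an endomorphism $\lambda_s$ of $Y_R$. So $IY$ is an $(S,S)$-bimodule, with $sy=I(\lambda_s)y$. Call $y\in IY$ {\bf central} if $sy=ys$ for all $s\in S$. We shall see that a central element gives a natural map $M\to I(M\otimes_SY)$, and the task is to find one, with $Y$ finite-dimensional, for which this map is pure.

\begin{proposition}\label{key}
There is an $(S,R)$-bimodule $P$, of finite dimension $c$, such that:
\begin{enumerate}
\item[\rm(a)] every $M\in\langle I\rangle$ embeds purely in $I(M\otimes_SP)$;
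\item[\rm(b)] for every $R$-module $L$, the $\End_R(L)$-module $IL$ is a subquotient of $L^c$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $N$ be the direct sum of one copy of each finite-dimensional $R$-module, and put $E=IN$. Make $X=\Hom_k(E,N)$ an $(S,R)$-bimodule by $(sxr)(e)=x(es)r$, and let $\ev_e:X\to N$ be evaluation at $e\in E$.

As $e$ runs through a basis of $E$, the maps $\ev_e$ exhibit $X_R$ as a product of copies of $N$. Since $I$ is $k$-linear and commutes with products, an element of $IX$ is determined by its images under the $I(\ev_e)$, and there is $u\in IX$ with $I(\ev_e)u=e$ for all $e\in E$. This element is central, because
\[I(\ev_e)(su)=I(\ev_{es})u=es=I(\ev_e)(us).\]

Now $X$ is the directed union of its finite-dimensional sub-bimodules $Y$, so $IX=\varinjlim IY$. Centrality amounts to finitely many equations, one for each member of a basis of $S$. Hence $u$ is the image of a central element $p\in IP$ for some finite-dimensional sub-bimodule $P\subseteq X$. Writing $\ev_e$ also for its restriction to $P$, we have
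\begin{equation}\label{eval}
I(\ev_e)p=e\qquad\text{for all }e\in E.
\end{equation}

(a) For an $S$-module $M$ and $m\in M$, let $\mu_m:P\to M\otimes_SP$ be the $R$-linear map $x\mapsto m\otimes x$. Define
\[\eta_M:M\to I(M\otimes_SP),\qquad m\mapsto I(\mu_m)p.\]
This is additive and natural in $M$. It is $S$-linear because $\mu_{ms}=\mu_m\lambda_s$ and $p$ is central:
\[\eta_M(ms)=I(\mu_m)(sp)=I(\mu_m)(ps)=\eta_M(m)s.\]

Let ${\cal D}$ be the class of those $M$ for which $\eta_M$ is a pure embedding. Since $_SP$ is finitely presented, $-\otimes_SP$ commutes with direct products \cite{Len} as well as direct limits, and so does $I(-\otimes_SP)$. Thus ${\cal D}$ is closed under both operations. If $j:M'\to M$ is a pure embedding and $M\in{\cal D}$, then $I(j\otimes1)\eta_{M'}=\eta_Mj$ is a pure embedding, so $M'\in{\cal D}$. Therefore ${\cal D}$ is definable.

The map $\varepsilon:E\otimes_SP\to N$, $e\otimes x\mapsto x(e)$, satisfies $\varepsilon\mu_e=\ev_e$. So (\ref{eval}) says that $I(\varepsilon)\eta_E=1_E$, and $E\in{\cal D}$. For finite-dimensional $L$ the module $IL$ is a summand of $E$, so it lies in ${\cal D}$. Taking direct limits, $IL\in{\cal D}$ for every $L$. Hence $\langle I\rangle\subseteq{\cal D}$.

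(b) The natural map $\Hom_R(P,L)\to IL$, $g\mapsto I(g)p$, is onto for $L=N$ by (\ref{eval}). It is therefore onto for the summands of $N$, and then for all $L$, since each element of $IL$ comes from a finite-dimensional submodule of $L$. It is $\End_R(L)$-linear by naturality, and evaluation on a basis of $P$ embeds $\Hom_R(P,L)$ in $L^c$.
\end{proof}

\section{Tame interprets only tame, domestic only domestic}\label{sectame}

The {\bf endolength} $\el(M)$ of a module $M$ is its length over $\End(M)$. A module is {\bf generic} if it is indecomposable, infinite-dimensional and of finite endolength. For a finite-dimensional algebra $A$, let $g_A(d)$ be the number of isomorphism classes of generic $A$-modules of endolength at most $d$. We quote two standard results.

\begin{theorem}[{\cite[\S4]{CBendo}, \cite[\S4.4]{PSL}}]\label{endo}
A module $M$ of finite endolength is pure-injective. It is a direct sum of copies of finitely many pairwise non-isomorphic modules $M_1,\dots,M_r$ with local endomorphism rings, and $\el(M)=\sum_i\el(M_i)$.
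\end{theorem}

By Azumaya's theorem \cite[12.6]{AF}, an indecomposable summand of a direct sum of modules with local endomorphism rings is isomorphic to one of those modules. In particular $M$ above has, up to isomorphism, at most $\el(M)$ indecomposable summands.

\begin{theorem}[Crawley-Boevey {\cite[\S\S4, 5]{CBtame}}; see also {\cite[\S5]{Pea}}]\label{cb}
Let $A$ be a finite-dimensional algebra over an algebraically closed field. Then $A$ is tame if and only if every $g_A(d)$ is finite. It is domestic if and only if it has finitely many generic modules up to isomorphism. It is of polynomial growth if and only if $g_A$ is bounded by a polynomial.
\end{theorem}

Take $I$, $P$ and $c$ as in \ref{key}. For an $S$-module $M$, the $\End_S(M)$-module $M\otimes_SP$ is a quotient of $M\otimes_kP\cong M^c$. The action of $\End_S(M)$ on $M\otimes_SP$ is by $R$-endomorphisms, and that of $\End_R(L)$ on $IL$ is by $S$-endomorphisms. Together with \ref{key}(b), this gives
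\begin{equation}\label{bounds}
\el(M\otimes_SP)\leq c\cdot\el(M),\qquad \el(IL)\leq c\cdot\el(L),\qquad \dim IL\leq c\cdot\dim L.
\end{equation}

\begin{proposition}\label{generic}
Every generic $S$-module $H\in\langle I\rangle$ is isomorphic to a summand of $IL$ for some generic $R$-module $L$ with $\el(L)\leq c\cdot\el(H)$.
\end{proposition}

\begin{proof}
By (\ref{bounds}) and \ref{endo}, $H\otimes_SP=\bigoplus_jL_j$ with each $L_j$ indecomposable of endolength at most $c\cdot\el(H)$. Since $H$ is pure-injective and $I$ commutes with direct sums, \ref{key}(a) makes $H$ a summand of $\bigoplus_jIL_j$. Each $IL_j$ has finite endolength, so it is a direct sum of modules with local endomorphism rings. By Azumaya's theorem, $H$ is isomorphic to a summand of some $IL_j$. As $H$ is infinite-dimensional, so is $L_j$, by (\ref{bounds}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For a generic $R$-module $L$, the module $IL$ has at most $c\cdot\el(L)$ indecomposable summands up to isomorphism. By \ref{generic}, every generic $S$-module arises as such a summand. So if $R$ has only finitely many generic modules, the same is true of $S$. The bound in \ref{generic} also gives
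\begin{equation}\label{count}
g_S(d)\leq c^2d\cdot g_R(cd)\qquad\text{for all }d\geq1.
\end{equation}
Both assertions now follow from \ref{cb}.
\end{proof}

The inequality (\ref{count}) holds over any field. With \ref{cb} it gives the following addition to Theorem \ref{main}.

\begin{cor}
Under the hypotheses of Theorem \ref{main}, if $R$ is of polynomial growth then so is $S$.
\end{cor}

Finally we recover the characterisation of wildness in \cite[\S5]{GP}.

\begin{cor}
Let $k$ be algebraically closed and let $S$ be wild. Then $R$ is wild if and only if $\langle I\rangle=\Mod S$ for some interpretation functor $I:\Mod R\to\Mod S$.
\end{cor}

\begin{proof}
If such an $I$ exists then $R$ is wild, by Theorem \ref{main} and Drozd's tame-wild dichotomy \cite{Dro}. If $R$ is wild, there is a representation embedding $-\otimes_SB$ with $_SB_R$ finite-dimensional \cite[\S XIX.1]{SS}. Then $I=\Hom_R(B,-)$ is an interpretation functor. By \ref{unit}, $\langle I\rangle$ contains every finite-dimensional indecomposable $S$-module, hence every $S$-module.
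\end{proof}

\end{document}
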